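# The tail of a one-dimensional wave is the tail of the potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the late-time behaviour of solutions of $\psi_{tt}-\psi_{xx}+V\psi=0$ on the line. The potential is only assumed measurable, and its decay may range from $|x|^{-2}(\log|x|)^{-1-\varepsilon}$ to stretched exponential. Without a zero-energy resonance, the wave decays like $V(\pm t/2)$, with an explicit profile. With a resonance, it converges at the rate of the second primitive of $V$. For $V\sim c_\pm|x|^{-\alpha}$ this extends a theorem of Costin and Huang to every real $\alpha>2$, with no condition on the error term and with optimal spatial weights for the sine evolution. We also prove the predicted law $t^{-\alpha-2\ell}$ in the presence of a centrifugal barrier.

## 1. Introduction and results

### 1.1 Previous results

Ching, Leung, Suen and Young [1] predicted that the late-time tail is proportional to $V(t/2)$. For $V=\ell(\ell+1)x^{-2}+cx^{-\alpha}$ they predicted the rate $t^{-\alpha-2\ell}$, with vanishing leading term when $\alpha$ is an odd integer less than $2\ell+3$.

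To my knowledge, the best rigorous results on the line are the following two. They are also the ones cited in the recent paper [4]. Both exclude eigenvalues and a zero-energy resonance.

* Donninger and Schlag [2] treat $2<\alpha\le4$ and $V=|x|^{-\alpha}(c_\pm+O(|x|^{-(\alpha-2)^2/2}))$, with symbol bounds on $\lceil\alpha\rceil+1$ derivatives. They prove a weighted $L^1\to L^\infty$ bound $O(t^{-\alpha})$, with weights of order $\alpha+1$.
* Costin and Huang [3] treat potentials with $m+2$ derivatives that equal $c_\pm x^{-m}$ for large $|x|$, where $m\ge3$ is an integer. They obtain leading terms of order $t^{-m}$ and $t^{-m-1}$ for the sine and cosine evolutions, with weights of order $m+2$ and $m+3$. They sketch extensions to finite sums of real powers, and to symbol errors $O(|x|^{-m-\delta})$ with $\delta>3$.

In higher dimensions, related results include asymptotics for small radial potentials [5], upper bounds for symbol potentials of fractional order [6], and sharp tails for coefficients with asymptotic expansions [7, 8].

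### 1.2 Setting

Let $V$ be a bounded real Borel function. Put $H=-\partial_x^2+V$, $P=1_{(0,\infty)}(H)$ and
$$\mathcal S(t)=\frac{\sin(t\sqrt H)}{\sqrt H}P,\qquad \mathcal C(t)=\cos(t\sqrt H)P .$$
Let $E(t,x,y)$ be the kernel of $\mathcal S(t)$. We write $\langle x\rangle=1+|x|$ and $\tau=t-|x|-|y|$. The *transform* of $f$ is $\hat f(p)=\int_{\mathbb R}e^{-pt}f(t)\,dt$, always with $p\in i\mathbb R$.

A *weight* is a nonincreasing function $w:[0,\infty)\to(0,\infty)$ such that $w(t+1)/w(t)\to1$ and
$$w(r)w(s)\le\rho(\min(r,s))\,w(r+s)\tag{1.1}$$
for some bounded nonincreasing $\rho\in L^1(0,\infty)$. It is *admissible* if also $\int t\rho(t)\,dt<\infty$. Taking $r=s$ shows that $w\le\rho$. For admissible $w$ put $w_1(t)=\int_t^\infty w$ and $w_2(t)=\int_t^\infty w_1$.

There are two main families of admissible weights.

* If $w(t)\le Cw(2t)$, take $\rho=Cw$. This covers $t^{-\alpha}\log^\beta t$ for $\alpha>2$, and for $\alpha=2$, $\beta<-1$.
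* If $w=e^{-ct^\beta}$ with $0<\beta<1$, take $\rho(r)=w(r)^2/w(2r)$.

Except in Theorem 4, we assume
$$|V(x)|\le C_0\,w(2|x|)\quad\text{for an admissible weight }w.\tag{1.2}$$
We call $V$ *flat* if $\sup_{|s|\le1}|V(x+s)-V(x)|=o(w(2|x|))$ as $|x|\to\infty$. This holds, for example, if $V(x)/w(2|x|)$ has limits at $\pm\infty$. Put
$$v_\pm(t)=\tfrac12V(\pm t/2)\,1_{t\ge0}.$$

Let $f_\pm(p,x)$ be the Jost solutions of $f''=(V+p^2)f$, with $f_\pm\sim e^{\mp px}$ as $x\to\pm\infty$. Let $W=f_+f_-'-f_+'f_-$. The potential is *resonant* if $W(0)=0$. Otherwise put
$$\Phi_\pm(p,x)=f_\mp(p,x)/W(p),\qquad\phi_\pm=\Phi_\pm(0,\cdot).$$
Thus $\phi_\pm$ is the zero-energy solution that is bounded at $\mp\infty$ and asymptotic to $|x|$ at $\pm\infty$.

Finally, extend $w$ evenly to $\mathbb R$. Fix a continuous even function $L$, with $0\le L(t)\le|t|/2$, that tends to infinity so slowly that $w(|t|-L(t))/w(t)\to1$. For a finite measure $\kappa$ put
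$$(\kappa\star f)(t)=\int_{|s|\le L(t)}f(t-s)\,\kappa(ds).$$

### 1.3 Results

**Theorem 1.** Assume (1.2), and that $V$ is not resonant.

(a) $E$ is bounded, and for $\tau>0$
$$|E(t,x,y)|\le C\int_0^{\langle x\rangle}\!\!\int_0^{\langle y\rangle}w(\tau+r+s)\,ds\,dr\le C\langle x\rangle\langle y\rangle w(\tau).$$

(b) For each $x,y$, the product $\Phi_\pm(\cdot,x)\Phi_\pm(\cdot,y)$ is the transform of some $K_\pm\in L^1(\mathbb R)$. As $t\to\infty$,
$$E(t,x,y)=-(K_+\star v_+)(t)-(K_-\star v_-)(t)+o(w(t)).$$

(c) If $V$ is flat, then locally uniformly in $x,y$,
$$E(t,x,y)=-\tfrac12V(t/2)\,\phi_+(x)\phi_+(y)-\tfrac12V(-t/2)\,\phi_-(x)\phi_-(y)+o(w(t)).$$

(d) We have $E(t,x,y)=o(w(t))$ for all $x,y$ if and only if, for every $s>0$, $\int_x^{x+s}V=o(w(2|x|))$ as $|x|\to\infty$.

**Theorem 2.** Assume (1.2), and that $V$ is resonant. Let $\phi$ be a real bounded zero-energy solution with $\phi(+\infty)^2+\phi(-\infty)^2=1$. Then $E$ is bounded, and $|E(t,x,y)-\phi(x)\phi(y)|\le Cw_2(\tau)$ for $\tau>0$. Locally uniformly in $x,y$,
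$$E(t,x,y)=\phi(x)\phi(y)\Big[1-\sum_\pm\phi(\pm\infty)^2\int_{t/2}^\infty(2z-t)V(\pm z)\,dz\Big]+o(w_2(t)).$$

**Theorem 3.** Let $\alpha>2$ and $|V|\le C\langle x\rangle^{-\alpha}$. Put $\Lambda=(\langle x\rangle+\langle y\rangle)/\langle t\rangle$ for $t>0$.

(a) In the resonant case, $|E-\phi(x)\phi(y)|\le C\Lambda^{\alpha-2}$. In the nonresonant case $|E|\le C\Lambda^\alpha$, and so
$$\|\langle x\rangle^{-\alpha}\mathcal S(t)\psi\|_\infty\le C\langle t\rangle^{-\alpha}\|\langle x\rangle^{\alpha}\psi\|_1 .\tag{1.3}$$
Neither spatial exponent in (1.3) can be lowered.

(b) Suppose that $V$ is nonresonant and $|x|^\alpha V(x)\to c_\pm$ as $x\to\pm\infty$. Then, locally uniformly,
$$t^\alpha E(t,x,y)\to-\Pi(x,y),\qquad\Pi(x,y)=2^{\alpha-1}\sum_\pm c_\pm\phi_\pm(x)\phi_\pm(y).$$
If $y$ is fixed and $x/t\to\pm\xi$ with $0<\xi<1$, then
$$t^{\alpha-1}E(t,x,y)\to-\frac{2^{\alpha-2}c_\pm}{\alpha-1}\big[(1-\xi)^{1-\alpha}-(1+\xi)^{1-\alpha}\big]\phi_\pm(y).$$

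(c) Suppose in addition that $V\in C^1$ and that $|x|^{\alpha+1}V'$ has finite limits at $\pm\infty$. Then
$$\mathcal C(t)\psi(x)=\tfrac12\psi(x+t)+\tfrac12\psi(x-t)+\int E_1(t,x,y)\psi(y)\,dy,$$
where $|E_1|\le C\Lambda^{\alpha+1}$ and $t^{\alpha+1}E_1\to\alpha\Pi$ locally uniformly.

By dominated convergence, Theorem 3 contains the main theorem of [3]. It identifies the coefficients there as $\hat r_1=-\int\Pi\psi_1\,dy$ and $\hat r_0=m\int\Pi\psi_0\,dy$. It also lowers the weights from $m+2$ and $m+3$ to $m$ and $m+1$.

For a function $U$ on a half-line $[R,\infty)$, write $U\in\mathcal P^n(\alpha,c)$ if $U\in C^n$, $x^\alpha U\to c$, and $x^{\alpha+j}U^{(j)}$ has a finite limit for each $j\le n$.

**Theorem 4.** Suppose that for large $x>0$
$$V(\pm x)=\ell_\pm(\ell_\pm+1)x^{-2}+U_\pm(x),\qquad U_\pm\in\mathcal P^{2\ell_\pm}(\alpha_\pm,c_\pm),$$
with integers $\ell_\pm\ge0$ and real $\alpha_\pm>2$. Let $g_\pm$ be the zero-energy solutions with $g_\pm\sim|x|^{-\ell_\pm}$ at $\pm\infty$, and assume that they are linearly independent. Let $\phi_\pm$ be the multiple of $g_\mp$ that is asymptotic to $|x|^{\ell_\pm+1}$ at $\pm\infty$. Then, locally uniformly,
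$$E(t,x,y)=-\sum_\pm\Gamma_{\ell_\pm,\alpha_\pm}\,c_\pm\,t^{-\alpha_\pm-2\ell_\pm}\phi_\pm(x)\phi_\pm(y)+o(t^{-\gamma}),$$
where $\gamma=\min_\pm(\alpha_\pm+2\ell_\pm)$ and
$$\Gamma_{\ell,\alpha}=2^{\alpha-1}\prod_{j=1}^{\ell}\frac{(\alpha-2j-1)(\alpha+2j-2)}{(2j+1)^2}.$$

The constant vanishes exactly for $\alpha\in\{3,5,\dots,2\ell+1\}$, as predicted in [1]. We do not compute the next term in those cases.

### 1.4 What is new, and the method

Compared with [2, 3], Theorems 1 and 2 require no derivatives of $V$ and no power law. They allow oscillating potentials, eigenvalues and a resonance. The converse in Theorem 1(d), the optimal weights in (1.3), the profile inside the light cone and Theorem 4 have no counterpart in those papers.

The transformation kernel of a Jost solution is in general only $O(w_1)$. The key point, Proposition 8, is that the kernel of its logarithmic derivative is $O(w)$ and has an exactly computable tail.

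This kernel is, up to scaling, Simon's $A$-amplitude. Ramm and Simon [9] proved weighted $L^1$ bounds for it, with the loss of one moment. Marchenko's comparison of $V$ with its scattering data [10] is in a similar spirit. Section 2 adapts the subexponential Wiener lemma of Chover, Ney and Wainger [11] and Kesten's bound on convolution powers. Lemma 9 is a weighted version of an argument in [12]. Section 7 uses the classical Darboux transformation.

**Convention.** We prove kernel estimates for each $(x,y)$ and almost every $t$. Under (1.2), $E$ is continuous in $t>|x-y|$ by Lemma 9, so they hold for all such $t$. For $E_1$, and in Theorem 4, weak continuity of the propagators gives them for every $t$ and almost every $(x,y)$.

## 2. A calculus of tails

Let $w$ be a weight. Let $X_w$ be the space of functions on $\mathbb R$ with $\|f\|_w=\|f/w\|_\infty<\infty$, and let $\mathcal A_w=\mathbb C+\widehat X_w$. Put
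$$|f|_*=\operatorname*{ess\,limsup}_{|t|\to\infty}|f(t)|/w(t).$$
The *tail* $[F]$ of $F=c+\hat f\in\mathcal A_w$ is the class of $f$ modulo functions that are $o(w)$. Tails are normed by $|\cdot|_*$.

For a finite measure $\kappa$, the choice of $L$ gives $|\kappa\star f|_*\le\|\kappa\|\,|f|_*$. We may therefore define $\hat\kappa\,[\hat f]$ to be the class of $\kappa\star f$. If $\kappa$ has compact support, this is the class of $\kappa*f$. Approximation in total variation by compactly supported measures gives two rules.

* We have $\hat\kappa_1(\hat\kappa_2[\hat f])=(\hat\kappa_1\hat\kappa_2)[\hat f]$.
* If $f$ is *flat*, meaning $\sup_{|s|\le1}|f(t-s)-f(t)|=o(w(t))$, then
$$\hat\kappa\,[\hat f]=\hat\kappa(0)[\hat f].\tag{2.1}$$

**Lemma 5.** Let $F,G\in\mathcal A_w$.

(i) $\mathcal A_w$ is a Banach algebra, after rescaling the norm, and $[FG]=F[G]+G[F]$.

(ii) If $F$ has no zero on $i\mathbb R\cup\{\infty\}$, then $1/F\in\mathcal A_w$ and $[1/F]=-F^{-2}[F]$.

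(iii) If $p+F$ has no zero on $i\mathbb R$, then $(p+F)^{-1}\in\widehat X_w$, and its tail is $-(p+F)^{-2}[F]$.

*Proof.* (i) By (1.1), $w(s)w(t-s)\le\rho(\min(|s|,|t-s|))w(t)$. Hence
$$\int_{|s|>M,\ |t-s|>M}w(s)w(t-s)\,ds\le\varepsilon(M)w(t),\qquad\varepsilon(M)=4\int_M^\infty\rho.\tag{2.2}$$
Taking $M=0$ gives the algebra property. Taking $M=L(t)$ gives $f*g=f\star g+g\star f+o(w)$, which is the product rule.

(ii) We may assume $F(\infty)=1$. By Wiener's lemma, $1/F=1+\hat g$ with $g\in L^1$. Choose $g_1\in C_c$ so close to $g$ in $L^1$ that $(1+\hat g_1)F=1-\hat k$ with $\|k\|_1\le1/8$. Then $k\in X_w$.

Let $N_n=\|k^{*n}\|_w$, and fix $M$ with $\varepsilon(M)\|k\|_w\le1/4$. Choose $T>2M$ such that $w(|t|-M)\le2w(t)$ for $|t|\ge T$. For such $t$, split $\int k(s)k^{*n}(t-s)\,ds$ into the regions $|s|\le M$, $|t-s|\le M$, and the rest. This gives
$$|k^{*(n+1)}(t)|\le\big(\tfrac14N_n+2\cdot8^{-n}\|k\|_w+\tfrac14N_n\big)w(t).$$
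For $|t|\le T$ we have $|k^{*(n+1)}|\le8^{-n}\|k\|_\infty$. Thus $N_{n+1}\le\frac12N_n+C8^{-n}$, and $\sum N_n<\infty$. Therefore $1/F=(1+\hat g_1)\sum_{n\ge0}\hat k^n\in\mathcal A_w$. The tail formula follows by applying (i) to $F\cdot F^{-1}=1$.

(iii) The function $e=(p+1)^{-1}$ is the transform of $e^{-t}1_{t>0}=o(w)$. Apply (i) and (ii) to $(p+F)^{-1}=e\,(1+e(F-1))^{-1}$. ∎

Put $If(t)=\int_t^\infty f$ for $t>0$, and $If(t)=-\int_{-\infty}^tf$ for $t<0$.

**Lemma 6.** Let $w$ be admissible. Then $w_1$ is a weight, $w=o(w_1)$ and $w_1=o(w_2)$. For $f\in X_w$, the function $If$ lies in $X_{w_1}$, is flat relative to $w_1$, and satisfies
$$\hat f(p)=\hat f(0)-p\,\widehat{If}(p).$$
If $[\hat f]=\hat\kappa[\hat v]$ with $v\in X_w$, then $If=\hat\kappa(0)Iv+o(w_1)$.

*Proof.* For every $M$ we have $w_1(t)\ge Mw(t+M)\sim Mw(t)$. Hence $w=o(w_1)$, $w_1(t+1)/w_1(t)\to1$, and $If$ is flat. The same argument gives $w_1=o(w_2)$.

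To obtain (1.1) for $w_1$, with $2\int_t^\infty\rho$ in place of $\rho$, integrate
$$w(r+a)w(s+b)\le\rho(r+a)w(r+s+b)+\rho(s+b)w(r+s+a)$$
over $a,b>0$. The transform identity follows from $(If)'=\hat f(0)\delta-f$.

For the last claim, take a compactly supported $\kappa'$ with $\|\kappa-\kappa'\|<\epsilon$. Then $|f-\kappa'*v|_*\le\epsilon|v|_*$. Integration gives $|If-\kappa'*Iv|\le(\epsilon|v|_*+o(1))w_1$. Now use the flatness of $Iv$ and let $\epsilon\to0$. ∎

## 3. The Weyl functions

We use two classical facts; see [10, Ch. 3], [13] and [14, §9.7].

**(F1)** Let $V\in L^1\cap L^\infty$. The Jost solutions exist for $p\ne0$, and the spectrum of $H$ in $(0,\infty)$ is purely absolutely continuous. The boundary value from $\operatorname{Re}p>0$ of the kernel of $(H+p^2)^{-1}$ is
$$G(p)=f_+(p,x_>)f_-(p,x_<)/W(p),\qquad x_>=\max(x,y),\quad x_<=\min(x,y).$$

**(F2)** Let $\langle x\rangle V\in L^1$ and $h_\pm=e^{\pm px}f_\pm$. For $\pm x\ge0$, the function $h_\pm(\cdot,x)-1$ is the transform of a function supported in $t\ge0$ and bounded by $C\int_{|z|\ge|x|+t/2}|V|$. Also $\partial_xh_\pm\to0$ as $x\to\pm\infty$.

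Under (1.2), it follows that $h_\pm(\cdot,x)-1$ is bounded in $\widehat X_{w_1}$, uniformly for $\pm x\ge0$. Moreover $h_\pm(\cdot,x)-1\to0$ in $\widehat{L^1}$ as $x\to\pm\infty$.

We translate the origin so that $f_\pm(0,0)\ne0$. A translation by $x_0$ preserves (1.2) and changes $\tau$ by a bounded amount. It shifts $v_\pm$ and multiplies $f_\pm$ by $e^{\pm px_0}$, and these two effects cancel in Theorem 1(b). So the assertions of Theorems 1–3 are unaffected.

Define the Weyl functions $m_\pm(p)=\mp f_\pm'(p,0)/f_\pm(p,0)$. Since $f_\pm(-p,x)=\overline{f_\pm(p,x)}$, the Wronskian of these two solutions shows that $f_\pm(p,x)\ne0$ for $p\ne0$, and that
$$m_\pm(p)-m_\pm(-p)=2p\,|f_\pm(p,0)|^{-2}.\tag{3.1}$$
In particular $1/f_\pm(\cdot,0)\in1+\widehat X_{w_1}$, by Lemma 5.

Writing $f=e^{-px}h$ turns $f''=(V+p^2)f$ into the system
$$\binom hq'=-\mathbf A\binom hq,\qquad\mathbf A(x)=\begin{pmatrix}0&e^{2px}\\V(x)e^{-2px}&0\end{pmatrix}.\tag{3.2}$$
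In these variables $-f'/f=p+e^{2px}q/h$.

**Lemma 7.** Let $w$ be a weight, $V\in L^\infty(0,R)$ and $b\in X_w$. Let $(h,q)$ solve (3.2) with $h(R)=1$ and $q(R)=\hat b$. Suppose that $h(0)\ne0$ for every $p\in i\mathbb R$. Then
$$q(0)/h(0)\in\widehat X_w,\qquad[q(0)/h(0)]=h(0)^{-2}[\hat b].$$
Moreover $q(0)/h(0)\in\widehat X_w$ depends smoothly on $(V,b)$ near the given pair.

*Proof.* The transfer matrix from $R$ to $0$ is
$$T=\mathrm{Id}+\sum_{n\ge1}\int_{0<x_1<\dots<x_n<R}\mathbf A(x_1)\cdots\mathbf A(x_n)\,dx.$$
Since $\mathbf A$ is traceless, $\det T=1$.

Each nonzero entry of the $n$th integrand is $e^{\pm2p(x_1-x_2+\cdots)}$ times a product of values of $V$. Use the alternating sum as an integration variable in place of $x_n$. This shows that each entry of the $n$th term is the transform of a function supported in $[-2R,2R]$ and bounded by $(1+\|V\|_\infty)^nR^{n-1}/(n-1)!$.

Thus the entries of $T-\mathrm{Id}$ lie in $\widehat X_w$, have zero tail, and are convergent power series in $V$. We have $h(0)=T_{11}+T_{12}\hat b$ and $q(0)=T_{21}+T_{22}\hat b$. By Lemma 5 their quotient lies in $\widehat X_w$, with tail $h(0)^{-2}(\det T)[\hat b]$. Smoothness follows because inversion in a Banach algebra is smooth. ∎

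**Proposition 8.** Under (1.2), $m_\pm=p+\hat a_\pm$ with $a_\pm\in X_w$, and
$$[\hat a_\pm]=f_\pm(\cdot,0)^{-2}\,[\hat v_\pm].\tag{3.3}$$
The map $v_\pm\mapsto a_\pm$ is smooth in the norm of $X_w$ near the given potential.

*Proof.* By reflection it suffices to treat $m_+$. For $R\le x\le t/2$ consider the linear equation
$$Q(x,t)=v_+(t)-\int_x^{t/2}V(z)\int_R^zQ(u,t-2z+2u)\,du\,dz.\tag{3.4}$$
We solve it among Borel functions, with the norm $\sup|Q(x,t)|/w(t)$.

Substitute $r=2z$ and $s=t-2z+2u$. Then $r,s\in[2R,t]$ and $r+s\ge t$. Once the smaller of $r,s$ is fixed, the larger lies in an interval of length at most $\min(r,s)$. So if $Q$ has norm one, (1.1) bounds the double integral by
$$\frac{C_0}4\iint w(r)w(s)\,dr\,ds\le\theta_R\,w(t),\qquad\theta_R=\frac{C_0}2\int_{2R}^\infty r\rho(r)\,dr.$$
Since $\theta_R\to0$, a Neumann series solves (3.4) for large $R$. The solution depends smoothly on $v_+$ and satisfies
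$$|Q(x,t)-v_+(t)|\le C\theta_R\,w(t).\tag{3.5}$$

For $x\ge R$ put
$$q(x)=\int_{2x}^\infty e^{-pt}Q(x,t)\,dt,\qquad h(x)=1-\int_R^xe^{2pu}q(u)\,du.$$
Since $|q(x)|\le Cw_1(2x)$, the function $h$ is bounded. Transforming (3.4) gives $q(x)=\int_x^\infty e^{-2pz}V(z)h(z)\,dz$. Hence $(h,q)$ solves (3.2).

The determinant of $(h,q)$ and the solution of (3.2) belonging to $f_+$ is constant in $x$, and tends to zero at infinity. So the two solutions are proportional, and $h(x)=h_+(p,x)/h_+(p,R)$.

Now apply Lemma 7 with $b_R=Q(R,\cdot)1_{t\ge2R}$. It gives $a_+\in X_w$, the smooth dependence, and
$$[\hat a_+]=f_+(\cdot,0)^{-2}\,h_+(\cdot,R)^2\,[\hat b_R].$$
The left side does not depend on $R$. As $R\to\infty$, we have $h_+(\cdot,R)-1\to0$ in $\widehat{L^1}$, and $|b_R-v_+|_*\to0$ by (3.5). This proves (3.3). ∎

## 4. The wave kernel

By Stone's formula and (F1), $\partial_tE$ has transform $p(G(p)-G(-p))$, in the sense of tempered distributions in $t$. The kernel $E$ is its odd primitive. If $G$ is bounded near $p=0$, then $\hat E=G(p)-G(-p)$.

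### 4.1 Separation of the spatial variables

Let $\varphi_0,\varphi_1$ solve $\varphi''=(V+p^2)\varphi$ with Cauchy data $(1,0)$ and $(0,1)$ at $x=0$. They are even in $p$ and satisfy
$$\varphi(x)=\varphi(0)\cosh px+\varphi'(0)\frac{\sinh px}p+\int_0^x\frac{\sinh p(x-z)}pV(z)\varphi(z)\,dz.\tag{4.1}$$
For $\xi>0$, the function $p^{-1}\sinh p\xi$ is the transform of $\frac121_{[-\xi,\xi]}$. Iterating (4.1) therefore shows that $\varphi_i(\cdot,x)$ is the transform of a measure $\mu_i^x$ on $[-|x|,|x|]$, with
$$\|\mu_i^x\|\le\langle x\rangle\exp\int_{|z|\le|x|}\langle z\rangle|V(z)|\,dz.$$
Under (1.2), inserting this bound into (4.1) gives
$$|\mu_i^x|\le\tfrac12(\delta_x+\delta_{-x})+C\,1_{|r|\le|x|}\,dr.\tag{4.2}$$

Put
$$\Sigma=\hat a_++\hat a_-,\qquad D=\tfrac12(\hat a_--\hat a_+),\qquad\Delta=m_++m_-=2p+\Sigma.$$
Then $W=f_+(p,0)f_-(p,0)\Delta$, and (3.1) shows that $\Delta(p)\ne0$ for $p\ne0$. The normalized Jost solutions are
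$$u_\pm:=f_\pm/f_\pm(p,0)=\varphi_0\mp m_\pm\varphi_1=\varphi_0+D\varphi_1\mp\tfrac12\Delta\varphi_1 .$$
Expanding $G=u_+(x_>)u_-(x_<)/\Delta$ gives
$$G=\sum_{i,j=0}^1M_{ij}\,\varphi_i(x)\varphi_j(y)+G_0,\qquad M_{ij}=\frac{D^{i+j}}\Delta-\frac{ij}4\Sigma,\tag{4.3}$$
where
$$G_0=-\tfrac p2\varphi_1(x)\varphi_1(y)+\tfrac12\big(\varphi_0(x_>)\varphi_1(x_<)-\varphi_1(x_>)\varphi_0(x_<)\big).$$
The term $G_0$ is the transform of a distribution supported in $|t|\le|x|+|y|$. It therefore does not contribute when $\tau>0$.

### 4.2 The nonresonant case

Suppose $\Delta(0)\ne0$. By Lemma 5, $1/\Delta\in\widehat X_w$, and so $p/\Delta=\frac12(1-\Sigma/\Delta)\in\frac12+\widehat X_w$. Hence $m_\pm/\Delta\in\mathcal A_w$, and $M_{ij}=\hat n_{ij}$ with $n_{ij}\in X_w$. The rules for tails give
$$[M_{ij}]=-\frac{m_-^{\,i+j}}{\Delta^2}[\hat a_+]-\frac{(-m_+)^{i+j}}{\Delta^2}[\hat a_-].\tag{4.4}$$
For example, the coefficient of $[\hat a_+]$ in $[M_{11}]$ is $-D/\Delta-D^2/\Delta^2-\frac14=-m_-^2/\Delta^2$.

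With $N_{ij}(t)=n_{ij}(t)-n_{ij}(-t)$, formula (4.3) yields
$$E(t,x,y)=\sum_{i,j}\iint N_{ij}(t-r-s)\,\mu_i^x(dr)\,\mu_j^y(ds)\qquad(\tau>0).\tag{4.5}$$
For use in Section 7, note that (4.4) and (4.5) require only $V\in L^1\cap L^\infty$, $a_\pm\in X_w$ and $\Delta(0)\neq0$.

### 4.3 The resonant case

Now $\Sigma(0)=0$. By Lemma 6, $\Delta=p(2-\hat\sigma)$ with $\sigma=Ia_++Ia_-\in X_{w_1}$. We have $f_\pm(0,\cdot)=\phi/\phi(\pm\infty)$. Adding the two identities (3.1), dividing by $2p$ and letting $p\to0$ gives
$$2-\hat\sigma(0)=\sum_\pm f_\pm(0,0)^{-2}=\phi(0)^{-2}\ne0.\tag{4.6}$$
Hence $p/\Delta\in\frac12+\widehat X_{w_1}$, by Lemma 5.

### 4.4 A global bound

**Lemma 9.** Under (1.2), in both cases and for $t>0$,
$$E(t,x,y)=\tfrac121_{t>|x-y|}+\int_0^tE_1(s,x,y)\,ds.$$
Here $E_1(\cdot,x,y)$ is bounded in $L^1\cap L^\infty$ uniformly in $x,y$, and $|E_1|\le Cw_1(\tau)$ for $\tau>0$. In particular $E$ is bounded.

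*Proof.* For $y\le0\le x$ we have
$$pG=e^{-p(x-y)}\,\frac p\Delta\,\frac{h_+(p,x)h_-(p,y)}{f_+(p,0)f_-(p,0)}.$$
For $0\le y\le x$, use $u_-=u_++\Delta\varphi_1$ and
$$2p\varphi_1(y)=f_+(p,0)f_+(-p,y)-f_+(-p,0)f_+(p,y).$$
These give
$$pG=\tfrac12f_+(p,x)f_+(-p,y)+\Big(\frac{p/\Delta}{f_+(p,0)^2}-\frac{f_+(-p,0)}{2f_+(p,0)}\Big)f_+(p,x)f_+(p,y).$$
The bracket lies in $\widehat X_{w_1}$, since its constant terms cancel. The other positions of $x,y$ follow by symmetry. In all cases, therefore,
$$pG=e^{-p|x-y|}(\tfrac12+\hat k_1)+e^{-p(|x|+|y|)}\hat k_2,\qquad\|k_1\|_{w_1}+\|k_2\|_{w_1}\le C,$$
uniformly in $x,y$. The transform of $\partial_tE$ is this function plus its reflection under $p\mapsto-p$. Thus
$$E_1=\sum_\pm\big(k_1(\pm t-|x-y|)+k_2(\pm t-|x|-|y|)\big),$$
and the bounds follow. ∎

## 5. Proofs of Theorems 1 and 2

**Proof of Theorem 1.** (a) Boundedness is Lemma 9. If $F\ge0$ is nonincreasing and $F(0)\le CF(1)$, then (4.2) gives
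$$\int F(|x|-r)\,|\mu_i^x|(dr)\le C'\int_0^{\langle x\rangle}F.$$
Apply this in both variables of (4.5), using $|N_{ij}|\le Cw$ and $t-r-s=\tau+(|x|-r)+(|y|-s)$.

(b) We have
$$\Phi_\pm=\frac{\varphi_0\pm m_\mp\varphi_1}{f_\pm(p,0)\,\Delta}.$$
This lies in $\widehat{L^1}$, because $1/\Delta$ and $\varphi_1$ do, while $\varphi_0$, $m_\mp/\Delta$ and $1/f_\pm(\cdot,0)$ are transforms of finite measures. By (3.3) and (4.4),
$$[M_{ij}]=-\sum_\pm\partial_x^i\Phi_\pm(\cdot,0)\,\partial_x^j\Phi_\pm(\cdot,0)\,[\hat v_\pm].\tag{5.1}$$
Since $v_\pm$ vanishes for $t<0$, this shows that $n_{ij}(-t)=o(w(t))$ as $t\to+\infty$. Now multiply (5.1) by $\varphi_i(x)\varphi_j(y)$, sum over $i,j$, and use (4.5).

(c) If $V$ is flat, (2.1) and (5.1) give
$$N_{ij}(t)=-\sum_\pm\phi_\pm^{(i)}(0)\phi_\pm^{(j)}(0)\,v_\pm(t)+o(w(t))\qquad(t\to+\infty).\tag{5.2}$$
Insert this in (4.5). The measures $\mu_i^x$ have locally bounded variations and supports, and their integrals are $\varphi_i(0,x)$. Flatness of $v_\pm$ gives the claim.

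(d) The set $\mathcal I_\pm=\{k\in L^1:\hat k[\hat v_\pm]=0\}$ is a closed ideal of $L^1$. The stated condition on $V$ says that both ideals contain the indicators of all bounded intervals, that is, $\mathcal I_\pm=L^1$. By (b), this implies $E=o(w)$.

Conversely, if $E=o(w)$ for all $x,y$, then
$$\Phi_+(x)\Phi_+(y)[\hat v_+]+\Phi_-(x)\Phi_-(y)[\hat v_-]=0.$$
Eliminating $[\hat v_-]$ between the equations for $x$ and $x'$ gives
$$\big(\Phi_+(x)\Phi_-(x')-\Phi_+(x')\Phi_-(x)\big)\Phi_+(y)\,[\hat v_+]=0.$$
For each $p$, the solutions $\Phi_\pm(p,\cdot)$ are linearly independent. So the multiplier is nonzero at $p$ for suitable $x,x',y$. The transforms of the elements of $\mathcal I_+$ thus have no common zero, and Wiener's Tauberian theorem gives $\mathcal I_+=L^1$. The same argument applies to $\mathcal I_-$. ∎

**Proof of Theorem 2.** By (4.6), $pG\to\phi(x)\phi(y)$ as $p\to0$. Hence $\partial_tE$ has total integral $2\phi(x)\phi(y)$. Since $E$ is odd, $E\to\phi(x)\phi(y)$ as $t\to\infty$. Integrating the bound for $E_1$ in Lemma 9 gives the estimate $Cw_2(\tau)$.

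For the asymptotics we take tails in $\mathcal A_{w_1}$, where $[D]=0$. Put $J=\sum_\pm\phi(\pm\infty)^2Iv_\pm$, which is flat. By Lemma 6 and (3.3), $[\hat\sigma]=\phi(0)^{-2}[\hat J]$. Also $D(0)=\phi'(0)/\phi(0)$. So Lemma 5, (2.1) and (4.6) give
$$[D^{i+j}p/\Delta]=D^{i+j}(p/\Delta)^2[\hat\sigma]=\phi^{(i)}(0)\phi^{(j)}(0)[\hat J].$$

Now multiply (4.3) by $p$. By (4.1), $p\varphi_1(x)$ is the transform of a measure on $[-|x|,|x|]$ with locally bounded variation. So the term $\frac14\Sigma\,p\varphi_1(x)\varphi_1(y)$ contributes only $O(w)=o(w_1)$. It follows that, locally uniformly,
$$\partial_tE=\phi(x)\phi(y)J(t)+o(w_1(t))\qquad(t\to+\infty).$$
Integrate from $t$ to $\infty$, using $\int_t^\infty Iv_\pm=\int_{t/2}^\infty(2z-t)V(\pm z)\,dz$. ∎

## 6. Power laws

Let $\gamma>2$ and $w=\langle t\rangle^{-\gamma}$. Let $Z_\gamma\subset X_w$ be the closed subspace of functions for which there is a constant $c(f)$ with
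$$f(t)=c(f)\,t^{-\gamma}1_{t>0}+o(|t|^{-\gamma})\qquad(|t|\to\infty).$$
Let $Z^n_\gamma$ consist of those $f$ for which the distributions $t^jf^{(j)}$ lie in $Z_\gamma$ for $0\le j\le n$. For such $f$ the asymptotic formula may be differentiated $n$ times; the constants are identified by integrating from infinity.

**Lemma 10.** (i) The operations in Lemma 5 preserve $\mathbb C+\widehat Z^n_\gamma$.

(ii) Let $\alpha>2$. If $V\in\mathcal P^n(\alpha,c)$ on $[0,\infty)$ and $f_+(0,0)\ne0$, then $a_+\in Z^n_\alpha$ and $c(a_+)=2^{\alpha-1}c/f_+(0,0)^2$.

*Proof.* (i) For $n=0$ this follows from Lemma 5 and (2.1). In general, $f\in Z_\gamma^n$ means that $(p\partial_p)^j\hat f\in\widehat Z_\gamma$ for $j\le n$. This may be checked classically on $p\ne0$, because $p\partial_pF=\partial_p(pF)-F$ and all the functions involved are continuous. Now use the product and quotient rules, together with $e^{-t}1_{t>0}\in Z^n_\gamma$.

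(ii) For $n=0$ this follows from (3.3) and (2.1). For general $n$ we use scaling. The potential $V_\lambda(x)=\lambda^2V(\lambda x)$ has Weyl function $\lambda m_+(p/\lambda)$. The corresponding kernel is therefore $\lambda^2a_+(\lambda t)$.

Consider continuous functions $U$ on $[0,\infty)$ for which $\langle x\rangle^\alpha U$ has a finite limit, with the norm $\sup\langle x\rangle^\alpha|U|$. Dilations are strongly continuous on this space, and it contains $x^jV^{(j)}$ for $j\le n$. So $\lambda\mapsto V_\lambda$ is $C^n$ in this norm.

By Proposition 8, $\lambda\mapsto a_+(\lambda\,\cdot)$ is then $C^n$ near $\lambda=1$, with values in the closed subspace $Z_\alpha$. Its derivatives at $\lambda=1$ are the distributions $t^ja_+^{(j)}$. ∎

**Proof of Theorem 3.** (a) If $t\le2(\langle x\rangle+\langle y\rangle)$, use the boundedness of $E$. Otherwise $\tau\ge t/2$, and the bounds follow from Theorems 1(a) and 2.

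Suppose that (1.3) holds with spatial exponents $\sigma_1$ on the left and $\sigma_2$ on the right. By Lemma 9, $E(\cdot,x,y)$ jumps by $1/2$ at $t=|x-y|$ and is continuous at all other $t>0$. Hence, for almost all $x,y$,
$$\tfrac12\le C\langle x-y\rangle^{-\alpha}\langle x\rangle^{\sigma_1}\langle y\rangle^{\sigma_2}.$$
This forces $\sigma_1,\sigma_2\ge\alpha$.

(b) The first limit is Theorem 1(c). For the second, suppose by symmetry that $x/t\to\xi>0$. Put $\nu_\pm^x=\sum_i\phi_\pm^{(i)}(0)\mu_i^x$. Since $|\widehat{\nu^z_\pm}|\le C\langle z\rangle$, dominated convergence in (4.1) gives
$$x^{-1}\widehat{\nu_\pm^x}(p/x)\to\frac{\sinh p}p\Big(\phi_\pm'(0)+\int_0^\infty V\phi_\pm\Big)=\frac{\sinh p}{p}\,\phi_\pm'(+\infty).$$
So the bounded measures $x^{-1}\nu^x_\pm$, rescaled to $[-1,1]$, converge weakly to $\frac12\phi_\pm'(+\infty)\,dr$. Here $\phi_+'(+\infty)=1$ and $\phi_-'(+\infty)=0$.

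Insert (5.2) into (4.5). By (4.2), the errors contribute $o(t^{1-\alpha})$. Hence
$$t^{\alpha-1}E\to-2^{\alpha-1}c_+\phi_+(y)\,\frac\xi2\int_{-1}^1(1-\xi r)^{-\alpha}\,dr,$$
which is the stated limit.

(c) Lemma 9 gives the decomposition of $\mathcal C(t)$. It also gives the bound on $E_1$ for $t\le2(\langle x\rangle+\langle y\rangle)$. By Lemma 10, $n_{ij}\in Z^1_\alpha$. So $N_{ij}'=O(t^{-\alpha-1})$, and the power asymptotics of $N_{ij}$ may be differentiated once. Differentiating (4.5) gives the bound for $t>2(\langle x\rangle+\langle y\rangle)$ and the limit. ∎

## 7. Centrifugal barriers

Suppose that $V=\ell(\ell+1)x^{-2}+U$ near $+\infty$, with $\int^\infty x|U|<\infty$. The usual Volterra iteration gives a zero-energy solution $g$ with $x^\ell g\to1$ and $x^{\ell+1}g'\to-\ell$.

**Lemma 11.** Let $U\in\mathcal P^n(\alpha,c)$ with $\alpha>2$ and $n\ge2\ell$. For all large $R$ there is $a\in Z^{n-2\ell}_{\alpha+2\ell}$ such that $-f_+'(p,R)/f_+(p,R)=p+\hat a(p)$ for $p\ne0$. Moreover
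$$\hat a(0)=-\frac{g'(R)}{g(R)},\qquad c(a)=\frac{(2\ell+1)^2\,\Gamma_{\ell,\alpha}\,c}{g(R)^2}.$$

*Proof.* We use induction on $\ell$. For $\ell=0$, apply Lemma 10(ii) to $V(R+\cdot)$.

Let $\ell\ge1$. For large $x$ put $\beta=-g'/g=\ell/x+\eta$. Then $\beta^2-\beta'=V$, that is,
$$\eta'=2\ell\eta/x+\eta^2-U.\tag{7.1}$$
Differentiating the Wronskian of $g$ and $x^{-\ell}$, and integrating from infinity, gives
$$\eta(x)=\frac{x^\ell}{g(x)}\int_x^\infty U(z)g(z)z^{-\ell}\,dz=\Big(\frac c{\alpha+2\ell-1}+o(1)\Big)x^{1-\alpha}.$$
Repeated use of (7.1) now shows that $x^{\alpha-1+j}\eta^{(j)}$ converges for $j\le n+1$. So the Darboux partner $\tilde V=\beta^2+\beta'$ satisfies
$$\tilde V=\ell(\ell-1)x^{-2}+\tilde U,\qquad\tilde U=U+2\eta'\in\mathcal P^n(\alpha,\tilde c),\qquad\tilde c=-c\,\frac{\alpha-2\ell-1}{\alpha+2\ell-1}.$$
The induction hypothesis gives $\tilde g$ and $\tilde a\in Z^{n-2\ell+2}_{\gamma'}$ for $\tilde V$, where $\gamma'=\alpha+2\ell-2$.

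The function $\tilde f=-(f_+'+\beta f_+)$ satisfies $\tilde f'=-p^2f_++\beta\tilde f$, and hence $\tilde f''=(\tilde V+p^2)\tilde f$. Since $\tilde f\sim pe^{-px}$, it is a multiple of the Jost solution for $\tilde V$. Put $B=\beta(R)+\hat{\tilde a}$. Comparing logarithmic derivatives at $R$ gives
$$\hat a=\beta(R)-p+\frac{p^2}{p+B}=-\hat{\tilde a}+\frac{B^2}{p+B}.\tag{7.2}$$

By (3.1), $p+B\ne0$ for $p\ne0$. To treat $p=0$, note that $\tilde g$ and $1/g$ both solve the zero-energy equation for $\tilde V$. Their Wronskian, computed at infinity, is $2\ell-1$. Computing it at $R$ gives
$$B(0)=(2\ell-1)\,g(R)/\tilde g(R)\ne0.$$
By Lemmas 5 and 10, $(p+B)^{-1}=\hat k$ with $k\in Z^{n-2\ell+2}_{\gamma'}$ and $c(k)=-c(\tilde a)/B(0)^2$.

The second expression in (7.2) shows that $a\in Z^{n-2\ell+2}_{\gamma'}$ and $\hat a(0)=\beta(R)$. The first shows that $a=k''$ on $t\ne0$. Together these give $a\in Z^{n-2\ell}_{\gamma'+2}$, with
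$$c(a)=-\gamma'(\gamma'+1)\frac{\Gamma_{\ell-1,\alpha}\,\tilde c}{g(R)^2}=(\alpha+2\ell-2)(\alpha-2\ell-1)\frac{\Gamma_{\ell-1,\alpha}\,c}{g(R)^2}.$$
This is the stated constant. ∎

**Proof of Theorem 4.** Apply Lemma 11 at $R$ and, by reflection, at $-R$. Then move the origin to a point of $(-R,R)$ where both $g_\pm$ are nonzero. Lemma 7, with $b$ a translate of $a$, carries the Weyl functions to this new origin. Together with (2.1) it gives
$$m_\pm=p+\hat a_\pm,\qquad a_\pm\in Z_{\alpha_\pm+2\ell_\pm},\qquad c(a_\pm)=\frac{(2\ell_\pm+1)^2\,\Gamma_{\ell_\pm,\alpha_\pm}c_\pm}{g_\pm(0)^2}.$$
At $p=0$ we have $\varphi_0\mp m_\pm\varphi_1=g_\pm/g_\pm(0)$.

Let $W_0=g_+g_-'-g_+'g_-$, which is nonzero by hypothesis. Then $\Delta(0)=W_0/(g_+(0)g_-(0))\ne0$. So (4.4) and (4.5) apply with $w=\langle t\rangle^{-\gamma}$. As in the proof of Theorem 1(c), they give, locally uniformly,
$$E(t,x,y)=-\sum_\pm\Gamma_{\ell_\pm,\alpha_\pm}c_\pm\,t^{-\alpha_\pm-2\ell_\pm}\,\frac{(2\ell_\pm+1)^2g_\mp(x)g_\mp(y)}{W_0^2}+o(t^{-\gamma}).$$
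Finally, $(g_\mp/g_\pm)'=\pm W_0/g_\pm^2$. Integrating shows that $(2\ell_\pm+1)g_\mp/W_0\sim|x|^{\ell_\pm+1}$ at $\pm\infty$, so this function is $\phi_\pm$. ∎
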